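\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Qb}{\overline{\bQ}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}

\title[Symmetric square values over number fields]{Symmetric square values of quadratic polynomials over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the non-square quadratic polynomials, over number fields of degree at most $d$, which take square values at $N$ consecutive integers placed symmetrically about their axis. We prove that there are infinitely many exactly when $N\le 2\lfloor\log_2 d\rfloor+8$ and $(N,d)\ne(7,1)$, and that there are none when $N>c\,d^2(\log 2d)^7$, where $c$ is absolute and effective. The latter bound also holds for squares in arithmetic progression.
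\end{abstract}

\section{Introduction}

For how many consecutive integers can a quadratic polynomial take square values without being a square itself? Over $\bQ$ the answer is known when the integers are placed symmetrically about the axis of the polynomial. Allison \cite{All} found infinitely many examples of length $8$, Bremner \cite{Bre} excluded length $7$, and Gonz\'alez-Jim\'enez and Xarles \cite{GX} excluded length $10$. So, as stated in \cite[Theorem 1]{GX}, there are infinitely many examples of length $N$ if $N\le6$ or $N=8$, and none otherwise. In this note we study the same problem over all number fields.

The closest earlier work in this direction concerns polynomials of degree one. Xarles \cite{X} proved that the length of a non-constant arithmetic progression of squares over a number field is bounded in terms of the degree $d$ of the field. His argument rests on Faltings' theorems and says nothing about the size of the bound. The exact value is known for quadratic and cubic fields \cite{X,BS}, and some families of fields of larger degree are treated in \cite{G,GT}.

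For $N\ge2$ and $d\ge1$, consider the non-square quadratic polynomials $f\in K[x]$, where $K$ is any number field of degree at most $d$, such that for some $r\in\bZ$ the values $f(r),\dots,f(r+N-1)$ are squares in $K$ and $f(r)=f(r+N-1)$. Let $\cB_N(d)$ be the set of these polynomials, up to scalar multiples and integer translations of $x$.

\begin{thm}\label{main}
There is an absolute, effectively computable constant $c$ such that
$$
\#\cB_N(d)\ \left\{\begin{array}{ll}
=\infty & \mbox{if $N\le 2\lfloor\log_2d\rfloor+8$ and $(N,d)\neq(7,1)$},\\[1mm]
<\infty & \mbox{for all other $(N,d)$},\\[1mm]
=0 & \mbox{if $N>c\,d^2(\log 2d)^7$}.
\end{array}\right.
$$
Moreover, $\cB_N(d)\ne\emptyset$ if $2^{\pi(\lceil N/2\rceil)+1}\le d$, where $\pi$ is the prime counting function.
\end{thm}

For $d=1$ the first line gives the list $N\le 6$, $N=8$, and the remaining sets are empty by \cite{Bre,GX}. For large $d$ this dichotomy fails, since some of the sets are finite and non-empty.

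The first two lines are obtained by the gonality method of \cite{X}. The main work is in the third, which holds without exact symmetry.

\begin{thm}\label{bound}
Let $K$ be a number field of degree at most $d$, and let $f\in K[x]$ take square values in $K$ at the integers $r,\dots,r+N-1$, with $N\ge2$.
\begin{enumerate}
\item[(a)] If $f$ is a non-square quadratic polynomial whose axis is $x=\xi$, with $\xi\in\frac1q\bZ$ and $r\le\xi\le r+N-1$, then $N\ll d(d+q)(\log 2dq)^7$.
\item[(b)] If $f$ has degree one, then $N\ll d^2(\log 2d)^7$.
\end{enumerate}
\end{thm}

Here and below, all implied constants are absolute and effective. To our knowledge, no bound polynomial in $d$ was known in either case.

The proof starts from the fact that the substitutions $x\mapsto kx$ turn one long run of squares into many points on a single curve. We take the traces of these points to $\bQ$, as is done in small degree in \cite{X,BS}, and compare their number with a Mordell--Weil rank, as in the method of Dem'janenko and Manin \cite{Dem,Man}. An inequality of Mumford's type \cite{Mum} shows that the traces are not too small. (Explicit forms of Mumford's inequality are used in \cite{GP} to bound points over a fixed field.) This bounds the height of $f$, and the determinant method of Bombieri and Pila \cite{BP} then bounds $N$.

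Without any condition on the axis, Garcia-Fritz \cite{GF} deduced a bound over each fixed number field from the Bombieri--Lang conjecture. Proofs of Vojta's conjecture, including effective forms, have very recently been announced, and Wu \cite{Wu} has used some of this work to obtain an explicit bound for monic polynomials over $\bZ$. We use none of these results. The constants in Vojta's inequality depend on the curve and on the degree of the point, both of which vary here, and we do not know how to derive Theorem \ref{bound} from it.

Our upper bound is probably far from optimal. If $N(d)$ is the largest $N$ with $\cB_N(d)\neq\emptyset$, Theorem \ref{main} gives
$$(2+o(1))\log_2d\,\log\log d\le N(d)\ll d^2(\log 2d)^7 .$$
We expect the lower bound to be of the right order, but we cannot prove it.

\section{Translation to Geometry}\label{geom}

Let $T=\{u_1,\dots,u_n\}$ be a set of $n\ge3$ integers, and let $C=C_T\subset\bP^{n-1}$ be the curve
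$$(u_i-u_2)x_1^2-(u_i-u_1)x_2^2+(u_2-u_1)x_i^2=0,\qquad i=3,\dots,n.$$
It is a smooth complete intersection. Its equations say that $x_i^2$ is an affine function of $u_i$. Writing $x_i^2=a(u_i-u)$ defines a map $u:C\to\bP^1$, which is a Galois covering branched over $T$. Its group is $G=\{\pm1\}^n/\{\pm1\}$, generated by the involutions $\tau_i$ that change the sign of $x_i$.

A polynomial in $\cB_N(d)$ can be written as $a(m^2-\alpha)$, with $m=2x-2r-N+1$. It is non-square exactly when $\alpha\neq0$, and its class is determined by $\alpha$. Put
$$T_N=\{m^2\ :\ 0\le m\le N-1,\ m\equiv N-1\ (\mathrm{mod}\ 2)\},\qquad n=\lceil N/2\rceil .$$
For $N\ge5$, the set $\cB_N(d)$ is then in bijection with the set of values $u(P)\ne0,\infty$, where $P$ runs over the points of $C_{T_N}$ of degree at most $d$.

\begin{prop}\label{infinite}
The set $\cB_N(d)$ is infinite if and only if $2^{n-4}\le d$ and $(N,d)\ne(7,1)$.
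\end{prop}

\begin{proof}
For $n=3$ the curve is a conic with a rational point. Since $\cB_{N+2}(d)\subset\cB_N(d)$, this settles $N\le6$. For $N=7$ the curve is a double covering of such a conic, so $\cB_7(d)$ is infinite for $d\ge2$, while $\cB_7(1)=\emptyset$ by \cite{Bre}.

Let $N\ge8$. A smooth complete intersection curve of type $2\le a_1\le\dots\le a_s$ has gonality at least $(a_1-1)a_2\cdots a_s$ \cite[4.12]{Laz}, which here is $2^{n-3}$. A curve over $\bQ$ with a rational point and infinitely many points of degree at most $d$ has gonality at most $2d$ \cite{Fr}. Hence $2^{n-4}\le d$ is necessary.

Conversely, $T_N$ contains $T'=\{1,9,25,49\}$ or $T'=\{0,4,16,64\}$. The genus one curve $C_{T'}$ contains, respectively, the points
$$[1:1:1:1],\quad[1:3:5:7],\quad[73:67:53:17]$$
or the points
$$[1:1:1:1],\quad[0:1:2:4],\quad[16:19:26:44].$$
Changing signs gives $24$ or $20$ rational points. An elliptic curve over $\bQ$ has at most $16$ rational torsion points \cite{Maz}, so $C_{T'}(\bQ)$ is infinite. We conclude by pulling back these points through the forgetful map $C_{T_N}\to C_{T'}$, which has degree $2^{n-4}$.
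\end{proof}

\begin{lem}\label{nonempty}
If $2^{\pi(n)+1}\le d$, then $\cB_N(d)\neq\emptyset$.
\end{lem}

\begin{proof}
For $N$ even take $x(x+1)$ with $-n\le x\le n-1$. For $N$ odd take $x^2-1$ with $|x|\le n-1$. All the values are squares in the field generated by $\sqrt{-1}$ and the square roots of the primes $p\le n$.
\end{proof}

We will work with the hyperelliptic quotients of $C$. The characters of $G$ are $\chi_S(g)=\prod_{i\in S}g_i$, where $S\subset\{1,\dots,n\}$ has even cardinality. From now on $S$ denotes such a set, non-empty unless otherwise stated. Consider the curve
$$H_S\ :\ y^2=\prod_{i\in S}(u_i-u),$$
with involution $\iota$ and Jacobian $J_S$. The formula $y=a^{-|S|/2}\prod_{i\in S}x_i$ gives a map $C\to H_S$, $P\mapsto P_S$, defined over $\bQ$. We put
$$w_S(P)=[P_S-\iota P_S]\in J_S(\Qb)\otimes\bR .$$
Observe that $w_S(gP)=\chi_S(g)w_S(P)$ for $g\in G$.

\section{Local Heights on the Hyperelliptic Quotients}

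In this section we compute the N\'eron--Tate pairings of the vectors $w_S(P)$, with errors that remain small as $n$ grows. In this section and the next we assume that $0\notin T$.

Absolute values extend the usual ones on $\bQ$. The symbol $\sum_v$ denotes a sum over the places of any number field $F$ containing the data, with weights $[F_v:\bQ_v]/[F:\bQ]$. Put $\|x\|_v=\max(1,|x|_v)$ for $v$ finite and $\|x\|_v=(1+|x|_v^2)^{1/2}$ for $v$ infinite. The chordal distance and the height are
$$[x,x']_v=\frac{|x-x'|_v}{\|x\|_v\|x'\|_v},\qquad [x,\infty]_v=\frac1{\|x\|_v},\qquad h(x)=\sum_v\log\|x\|_v .$$
By the product formula, $-\sum_v\log[x,x']_v=h(x)+h(x')$ for $x\ne x'$.

Let $\eta_v\le 1$ be the least distance between two points of $T\cup\{0,\infty\}$, and define
$$\kappa_v=\log(1/\eta_v)+\begin{cases}1&\text{if $v\mid2$ or $v\mid\infty$},\\0&\text{otherwise},\end{cases}\qquad\qquad\Lambda=\sum_v\kappa_v .$$
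Note that $\Lambda\ge2$ and $h(u_i)\le\Lambda$. Finally, let $\theta_v=|4|_v$ for $v$ finite and $\theta_v=1/2$ for $v$ infinite, so that $\log(1/\theta_v)\ll\kappa_v$.

We recall N\'eron's local decomposition \cite{Gr}, in the language of potential theory \cite{Th,Zh}. Let $B$ be a divisor of degree zero on a curve over $\Qb$. For each $v$ there is a function $\gamma_{B,v}$, unique up to an additive constant, such that $\gamma_{B,v}+\ord_Q(B)\log|t|_v$ is harmonic near each point $Q$, where $t$ is a local parameter at $Q$, and such that $\gamma_{B,v}$ is harmonic elsewhere. At finite places this is meant on the Berkovich curve over $\bC_v$, where the maximum principle also holds. The N\'eron--Tate pairing is positive definite on the Jacobian tensored with $\bR$, is Galois invariant, and satisfies
$$\langle A,B\rangle=-\sum_v\gamma_{B,v}(A)$$
for $A$ of degree zero and disjoint from $B$. If $A$ and $B$ share a point $Q$, the formula remains true with $\gamma_{B,v}(Q)$ replaced by the value at $Q$ of $\gamma_{B,v}+\ord_Q(B)\log|t|_v$, for a fixed algebraic parameter $t$. This follows by moving $B$ by a principal divisor and applying the product formula.

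Fix $S$ and $v$, and drop $v$ from the notation. Let $Q\in H_S(\bC_v)$ be such that $\beta=u(Q)$ is not a branch point. Write $\gamma_Q$ for the function attached to $Q-\iota Q$, normalized by $\gamma_Q\circ\iota=-\gamma_Q$. Put
$$\delta=\min_{i\in S}\,[\beta,u_i],\qquad D=\{x\ :\ [x,\beta]<\theta\delta\}.$$
Each $(u_i-u)/(u_j-u)$ with $i,j\in S$ has an analytic square root on $D$. At a finite place this is because the series $(1+x)^{1/2}$ converges for $|x|<|4|$. In particular, $H_S$ splits into two sheets over $D$.

\begin{lem}\label{local}
Let $P\in H_S(\bC_v)$ with $\alpha=u(P)\neq\beta$. Then
$$\gamma_Q(P)=\varepsilon\log^+\frac{\delta}{[\alpha,\beta]}+O(\kappa).$$
If $\alpha\in D$, then $\varepsilon=1$ or $-1$ according as $P$ lies on the sheet of $Q$ or not. If $\alpha\notin D$, either sign may be used.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{upper}
|\gamma_Q(P)|\le\log^+\frac{\delta}{[\alpha,\beta]}+O(\kappa).
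\end{equation}
Let $b$ be a branch point with $[\beta,b]=\delta$.

Suppose that $v$ is finite. After an isometric change of coordinate we have $b=0$ and $|\beta|=\delta$. Take $\varpi$ with $|\varpi|=\min(\delta,\eta)$, and let $\zeta$ be the Berkovich point of the disc $|x|\le|\varpi|$. The open disc $|x|<|\varpi|$ contains exactly one branch point, so the polynomial defining $H_S$ is not a square in the completed residue field of $\zeta$. Thus $\zeta$ has a single preimage. It is fixed by $\iota$, so $\gamma_Q$ vanishes there.

The M\"obius map $\phi(x)=\beta x/(\varpi(x-\beta))$ sends $\zeta$ to the Gauss point and $\beta$ to $\infty$. Hence both functions $\pm\gamma_Q-\log^+|\phi\circ u|$ are subharmonic away from the preimage of $\zeta$, and they vanish at it. The maximum principle gives
$$|\gamma_Q(P)|\le\log^+|\phi(\alpha)|\le\log\frac{\delta}{|\varpi|}+\log^+\frac{\delta}{|\alpha-\beta|},$$
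which implies \eqref{upper}.

Suppose now that $v$ is infinite. The function $|\gamma_Q|$ descends to a subharmonic function $\psi$ on $\bP^1(\bC)\setminus\{\beta\}$. Its zero set $Z$ is compact and contains the branch points. Over the complement of $Z$, the sign of $\gamma_Q$ splits the covering.

We claim that the connected component $Z_0$ of $b$ in $Z$ contains another branch point. Otherwise, some open and closed subset $Z_1$ of $Z$ contains $b$ and no other branch point. Move one of the other branch points to $\infty$, and write the curve as $y^2=F(x)$. There is a cycle in $\bC\setminus Z$ with index $1$ about $Z_1$ and index $0$ about $Z\setminus Z_1$. The integral of $F'/(2\pi iF)$ over this cycle is $1$. But the integral is even, since $F$ has a holomorphic square root outside $Z$. This proves the claim.

Rotate the sphere so that a second branch point of $Z_0$ is at $\infty$. Then $\|b\|\le1/\eta$. The component $U$ of $\beta$ in the complement of $Z_0$ is simply connected, and $\psi=0$ outside $U$ by the maximum principle. Let $\phi$ be a conformal map from the unit disc onto $U$ with $\phi(0)=\beta$. The maximum principle also gives $\psi(\phi(z))\le-\log|z|$. By Koebe's one-quarter and growth theorems, $|\phi(z)-\beta|\le16|\beta-b||z|$ for $|z|\le1/2$. Therefore
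$$\psi(\alpha)\le\log16+\log^+\frac{|\beta-b|}{|\alpha-\beta|}\le\log 16+\log^+\frac{\delta}{\eta\,[\alpha,\beta]},$$
and \eqref{upper} follows again.

If $\alpha\notin D$, the lemma is a consequence of \eqref{upper}. To treat $\alpha\in D$, move $\beta$ to $0$ by an isometry. On the sheet of $Q$ the function $\gamma_Q+\log|x|$ is harmonic. By \eqref{upper} it equals $\log\delta+O(\kappa)$ near the boundary of $D$, hence on all of $D$. Since $\log|x|=\log[x,0]+O(\kappa)$ on $D$, we get the result on this sheet. On the other sheet $\gamma_Q$ changes sign.
\end{proof}

We now sum over all places. In part (b) it is essential that $\mu$ is non-negative and does not depend on $S$.

\begin{prop}\label{pairing}
Let $P,Q\in C(\Qb)$, with $\alpha=u(P)$ and $\beta=u(Q)$ not in $T\cup\{\infty\}$.
\begin{enumerate}
\item[(a)] For every $S$, we have $\|w_S(Q)\|^2=2(|S|-2)h(\beta)+O(n\Lambda)$.
\item[(b)] If $\alpha\ne\beta$, there is a function $\mu:G\to\bR_{\ge0}$ with $\sum_g\mu(g)=h(\alpha)+h(\beta)$ such that, for every $S$,
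$$\langle w_S(P),w_S(Q)\rangle=-2\sum_{g\in G}\mu(g)\chi_S(g)+O(\Lambda).$$
\end{enumerate}
\end{prop}

\begin{proof}
For each $v$, let $u_{i_v}$ be a point of $T$ closest to $\beta$. The triangle inequality, ultrametric at finite places, gives
\begin{equation}\label{far}
-\log[\beta,u_i]_v=O(\kappa_v)\qquad\text{for } i\ne i_v .
\end{equation}
Write $\delta_{S,v}$ for the number $\delta$ attached to $Q_S$.

(a) We use the parameter $u-\beta$ at $Q_S$ and at $\iota Q_S$. By Lemma \ref{local}, the regularized value at $Q_S$ is $\log\delta_{S,v}+2\log\|\beta\|_v+O(\kappa_v)$, and the one at $\iota Q_S$ is its opposite. Hence
$$\|w_S(Q)\|^2=-2\sum_v\log\delta_{S,v}-4h(\beta)+O(\Lambda).$$
By \eqref{far}, $\log\delta_{S,v}=\sum_{i\in S}\log[\beta,u_i]_v+O(n\kappa_v)$. The sum of this over $v$ is $-|S|h(\beta)+O(n\Lambda)$.

(b) Fix $v$, and let $I=\{i:[\alpha,\beta]_v<\theta_v[\beta,u_i]_v\}$. If $I\neq\emptyset$, consider the disc about $\beta$ of radius $\theta_v\min_{i\in I}[\beta,u_i]_v$. It contains $\alpha$, and on it the functions $x_i/x_j$, for $i,j\in I$, have analytic branches through $Q$. Choose $g_v\in G$ such that $g_vP$ lies on these branches; if $I=\emptyset$, take $g_v=1$. For $S\subset I$ the sign in Lemma \ref{local} is then $\chi_S(g_v)$. For $S\not\subset I$ the sign is arbitrary, and we use the same value.

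Define non-negative numbers $s_v$ and $t_v$ by
$$s_v=\log^+\frac{[\beta,u_{i_v}]_v}{[\alpha,\beta]_v},\qquad s_v+t_v=-\log[\alpha,\beta]_v .$$
The quantity $\log^+(\delta_{S,v}/[\alpha,\beta]_v)$ equals $s_v$ if $i_v\in S$, and by \eqref{far} it equals $s_v+t_v+O(\kappa_v)$ otherwise. Thus, for every $S$,
$$\gamma_{Q_S,v}(P_S)=\Bigl(s_v+\frac{t_v}2\Bigr)\chi_S(g_v)+\frac{t_v}2\,\chi_S(g_v\tau_{i_v})+O(\kappa_v).$$
Since $\langle w_S(P),w_S(Q)\rangle=-2\sum_v\gamma_{Q_S,v}(P_S)$, we obtain $\mu$ by collecting the coefficients. Its total mass is $-\sum_v\log[\alpha,\beta]_v=h(\alpha)+h(\beta)$.
\end{proof}

\section{A Dem'janenko--Manin Argument}

Let $\pr_S(P)$ be the orthogonal projection of $w_S(P)$ onto $J_S(\bQ)\otimes\bR$. We first show that these projections are large on average over $S$, provided the degree of $P$ is small compared with $2^n$.

\begin{lem}\label{trace}
Suppose that $2^{n-1}\ge8d$. Let $P\in C(\Qb)$ have degree at most $d$, with $\beta=u(P)\notin T\cup\{\infty\}$. Then
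$$\frac1{2^{n-1}}\sum_S\|\pr_S(P)\|^2\ge\frac{h(\beta)}{2d}-O(n\Lambda).$$
\end{lem}

\begin{proof}
Let $P'$ run over the Galois conjugates of $P$. By Galois invariance, $\pr_S(P)$ is the average of the vectors $w_S(P')$. So $\|\pr_S(P)\|^2$ is the average of the numbers $\langle w_S(P),w_S(P')\rangle$.

The conjugates with $u(P')=\beta$ are the points $gP$ with $g$ in a subgroup $\Gamma$ of $G$, of order at most $d<|G|$. Since the $\tau_i$ generate $G$, one of them, say $\tau$, is not in $\Gamma$. Put
$$E(P')=\sum_S\chi_S(\tau)\langle w_S(P),w_S(P')\rangle .$$
If $u(P')\ne\beta$, then Proposition \ref{pairing}(b) and the orthogonality of characters give
$$E(P')=-2\bigl(2^{n-1}\mu(\tau)-2h(\beta)\bigr)+O(2^n\Lambda)\le4h(\beta)+O(2^n\Lambda).$$
If $P'=gP$ with $g\in\Gamma$, then $\tau g\ne1$, and Proposition \ref{pairing}(a) gives
$$E(P')=2h(\beta)\sum_S\chi_S(\tau g)(|S|-2)+O(2^nn\Lambda).$$
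We have $|S|=\frac12\sum_i(1-\chi_S(\tau_i))$. Applying orthogonality, and then removing the term $S=\emptyset$, we get
$$\sum_S\chi_S(\tau g)(|S|-2)=2-2^{n-2}\,\#\{i:\tau_i=\tau g\}.$$
So $E(P')\le4h(\beta)+O(2^nn\Lambda)$ for every conjugate, and for $P'=P$ we may subtract $2^{n-1}h(\beta)$ from this bound. Averaging over $P'$,
$$-\sum_S\|\pr_S(P)\|^2\le\sum_S\chi_S(\tau)\|\pr_S(P)\|^2\le\Bigl(4-\frac{2^{n-1}}d\Bigr)h(\beta)+O(2^nn\Lambda).$$
The result follows because $4\le2^{n-1}/(2d)$.
\end{proof}

In the rest of this section, $\alpha\in\Qb^{\,*}$ and $t_1,\dots,t_M$ are distinct positive integers. We consider points $P_1,\dots,P_M\in C(\Qb)$ with
$$u(P_k)=\beta_k=\alpha/t_k\notin T,$$
and we put $\Lambda'=\Lambda+\log\max_kt_k$. Note that $h(\beta_k)=h(\alpha)+O(\Lambda')$.

\begin{lem}\label{gram}
For every $S$ and all real numbers $z_1,\dots,z_M$,
$$\Bigl\|\sum_kz_kw_S(P_k)\Bigr\|^2\le\bigl(2nh(\alpha)+O((M+n)\Lambda')\bigr)\sum_kz_k^2 .$$
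\end{lem}

\begin{proof}
For each $v$ put $\lambda_v=\bigl|\log|\alpha|_v\bigr|$, so that $\sum_v\lambda_v\le2h(\alpha)$. Let $o=0$ if $|\alpha|_v\le1$, and $o=\infty$ otherwise. The curve $H_S$ splits over the disc $D_o=\{x:[x,o]_v<\theta_v\eta_v\}$. Label the two sheets by $\pm1$. Let $e_k(v)$ be the label of the sheet of $(P_k)_S$ if $\beta_k\in D_o$, and let $e_k(v)=1$ otherwise.

Fix $k\ne l$, and put
$$\kappa'_v=\kappa_v+\bigl|\log|t_k|_v\bigr|+\bigl|\log|t_l|_v\bigr|+\bigl|\log|t_k-t_l|_v\bigr|,$$
so that $\sum_v\kappa'_v\ll\Lambda'$. From the definitions, each of $-\log[\beta_k,o]_v$, $-\log[\beta_l,o]_v$ and $-\log[\beta_k,\beta_l]_v$ equals $\lambda_v+O(\kappa'_v)$. We claim that
$$\gamma_{(P_l)_S,v}\bigl((P_k)_S\bigr)=e_k(v)e_l(v)\lambda_v+O(\kappa'_v).$$
Suppose that $\lambda_v$ exceeds a suitable absolute multiple of $\kappa'_v$. Then the number $\delta$ attached to $(P_l)_S$ satisfies $\log\delta=O(\kappa_v)$. Moreover, $\beta_k$ and $\beta_l$ lie in a disc about $o$ that is contained both in $D_o$ and in the disc $D$ attached to $(P_l)_S$. So the sign in Lemma \ref{local} is $e_k(v)e_l(v)$, and the claim follows. In the opposite case, both sides are $O(\kappa'_v)$ by the same lemma.

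Summing over $v$, we get for $k\neq l$
$$\langle w_S(P_k),w_S(P_l)\rangle=-2\sum_ve_k(v)e_l(v)\lambda_v+O(\Lambda').$$
The terms with $k\ne l$ therefore contribute
$$2\sum_v\lambda_v\Bigl(\sum_kz_k^2-\Bigl(\sum_kz_ke_k(v)\Bigr)^2\Bigr)+O\Bigl(M\Lambda'\sum_kz_k^2\Bigr),$$
which is at most $(4h(\alpha)+O(M\Lambda'))\sum z_k^2$. By Proposition \ref{pairing}(a), the terms with $k=l$ contribute at most $(2(n-2)h(\alpha)+O(n\Lambda'))\sum z_k^2$.
\end{proof}

\begin{prop}\label{height}
Suppose that $2^{n-1}\ge8d$, that $M\ge8dn^2\Lambda$, and that all the $P_k$ have degree at most $d$. Then $h(\alpha)\ll dn\Lambda\Lambda'$.
\end{prop}

\begin{proof}
Let $\omega$ be the number of primes dividing $2\prod_{i<j}(u_i-u_j)$. Each of them contributes at least $1$ to $\Lambda$, and so does the infinite place. Hence $\omega+1\le\Lambda$. The Jacobian $J_S$ has good reduction at all other primes, and its $2$-torsion is rational. By $2$-descent, $J_S(\bQ)/2J_S(\bQ)$ embeds into the product of $2\dim J_S$ copies of the subgroup of $\bQ^*/(\bQ^*)^2$ generated by $-1$ and those $\omega$ primes. So $J_S(\bQ)$ has rank at most $n\Lambda$.

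Let $e$ be a unit vector in $J_S(\bQ)\otimes\bR$. Lemma \ref{gram} with $z_k=\langle w_S(P_k),e\rangle$ and the Cauchy--Schwarz inequality give
$$\sum_k\langle w_S(P_k),e\rangle^2\le2nh(\alpha)+O(M\Lambda').$$
Summing over an orthonormal basis,
$$\sum_k\|\pr_S(P_k)\|^2\le2n^2\Lambda\,h(\alpha)+O(Mn\Lambda\Lambda').$$
We average over $S$ and apply Lemma \ref{trace} to each $P_k$, obtaining
$$\frac{M}{2d}\,h(\alpha)\le2n^2\Lambda\,h(\alpha)+O(Mn\Lambda\Lambda').$$
Since $2n^2\Lambda\le M/(4d)$, the proposition follows.
\end{proof}

\section{A Determinant Argument}

It remains to bound the length of a run in terms of the height of the polynomial. No symmetry is needed for this.

\begin{prop}\label{det}
Let $K$ have degree at most $d$, and let $f\in K[x]$ have degree $1$ or $2$, with simple roots of height at most $H$, where $H\ge1$. If $f(1),\dots,f(N)$ are squares in $K$, then
$$N\ll X(\log2X)^2,\qquad\text{where } X=d(H+\log N).$$
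\end{prop}

\begin{proof}
After adjoining a square root of the leading coefficient, we may suppose that $f$ is monic and $[K:\bQ]\le2d$. Fix an embedding $K\subset\bC$. Let $R$ be the least positive integer such that $L=2^R$ satisfies
\begin{equation}\label{choice}
L-1\ge2dR(H+\log4N).
\end{equation}
Then $R\ll\log2X$ and $L\ll X\log2X$, so it is enough to prove that $N\le100RL$. Suppose the contrary.

The roots of $f(x+1),\dots,f(x+R)$ lie on at most two segments of length less than $R$. The closed discs of radius $N/10$ centred at $N/4$, $N/2$ and $3N/4$ are at distance greater than $R$ from each other. So one of them, with centre $x_0$, contains none of these roots. On this disc choose holomorphic square roots $Y_i$ of $f(x+i)$, and consider the $L$ functions
$$\Phi_I=\prod_{i\in I}Y_i,\qquad I\subset\{1,\dots,R\}.$$
There are more than $RL$ integers $m$ with $|m-x_0|\le N/100$. For each of them we have $\Phi_I(m)\in K$ and $|\Phi_I(m)|_v\le A_v$, where
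$$A_v=\prod_{f(\rho)=0}\max(1,|\rho|_v)^{R/2}\cdot\begin{cases}(2N)^R&\text{if $v$ is infinite},\\1&\text{otherwise}.\end{cases}$$
At the place $v_0$ of the chosen embedding, this bound holds on the whole disc. Note that $\sum_v\log A_v\le R(H+\log2N)$.

Take any $L$ of these integers, $m_1,\dots,m_L$, and put
$$\Delta(z)=\det\bigl(\Phi_I(x_0+z(m_k-x_0))\bigr)_{I,k}.$$
This function is holomorphic for $|z|\le10$. Expanding the entries in powers of $z$ shows that it vanishes at $0$ to order at least $L(L-1)/2$. By Schwarz's lemma,
$$|\Delta(1)|_{v_0}\le10^{-L(L-1)/2}L!\,A_{v_0}^L .$$
At the other places $|\Delta(1)|_v$ is at most $A_v^L$, multiplied by $L!$ if $v$ is infinite. The place $v_0$ has weight at least $1/(2d)$. If $\Delta(1)\ne0$, the product formula gives
$$\frac{(L-1)\log10}{4d}\le R(H+\log2N)+\log L=R(H+\log4N),$$
contradicting \eqref{choice}. So all these determinants vanish. Hence some non-trivial linear combination $\Phi$ of the $\Phi_I$ vanishes at all the integers $m$ under consideration.

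The polynomials $f(x+i)$ are multiplicatively independent modulo squares in $\bC(x)$. Indeed, if $\rho$ is a root of $f$ with maximal real part, then $\rho-\min I$ is a simple root of $\prod_{i\in I}f(x+i)$. Thus the $\Phi_I$ form a basis of a field extension of $\bC(x)$ of degree $L$. The norm of $\Phi$ is then a non-zero polynomial. Its degree is at most $RL$, because each conjugate of $\Phi$ grows at most like $|x|^R$. But it has more than $RL$ zeros, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{bound}}

\begin{proof}[Proof of Theorem \ref{bound}]
In case (a), replacing $f(x)$ by $f(-x)$ if necessary, we may suppose that $r+N-1-\xi\ge(N-1)/2$. Write $f=a(m^2-\alpha)$ with $m=q(x-\xi)$, and put $j=2$. In case (b), write $f=a(m-\alpha)$ with $m=x-r+1$, and put $j=q=1$. In both cases there is an integer $1\le m_1\le q$ such that
\begin{equation}\label{run}
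a(m^j-\alpha)\text{ is a square in $K$ if } m\equiv m_1\ (\mathrm{mod}\ q),\quad 0<m\le q(N-1)/2 .
\end{equation}

Put $\ell=\log2dq$. Let $n\ll\ell$ be the least integer with $2^{n-1}\ge8d$, and take
$$m_i=m_1+(i-1)q,\qquad u_i=m_i^j,\qquad T=\{u_1,\dots,u_n\}.$$
All the $u_i$, and all their non-zero differences, divide
$$q\cdot n!\cdot\prod_{i=1}^nm_i^2\cdot\prod_{s=0}^{2n}(2m_1+sq).$$
So the finite places contribute $O(n\log2nq)$ to $\Lambda$. The infinite place contributes $O(\log2nq)$. Hence $\Lambda\ll\ell^2$, and $M=\lceil8dn^2\Lambda\rceil\ll d\ell^4$.

If $(N-1)/2<qn(M+n)$, then $N\ll dq\ell^5$ and we are done. Assume the opposite inequality. We claim that $h(\alpha)\ll d\ell^5$, and to show this we may suppose that $\alpha\neq0$. Consider the integers $k=1+qs$ with $0\le s<M+n$. At least $M$ of them satisfy $\alpha/k^j\notin T$. For each of these, and each $i$, we have $km_i\equiv m_1\pmod q$ and $km_i\le q^2n(M+n)$. By \eqref{run}, the numbers
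$$a\bigl((km_i)^j-\alpha\bigr)=ak^j\bigl(u_i-\alpha/k^j\bigr),\qquad i=1,\dots,n,$$
are squares in $K$. They define a point of $C_T(K)$ with $u=\alpha/k^j$. Proposition \ref{height} applies to $M$ of these points, with $\Lambda'\ll\ell^2$, and proves the claim.

Now translate $x$ so that $r=1$. The roots of $f$ are $\xi\pm\sqrt\alpha/q$ in case (a), where $\alpha\ne0$ because $f$ is not a square. In case (b) the root is $\alpha$. So the roots are simple, and have height $O(d\ell^5+\log N)$. By Proposition \ref{det},
$$N\ll X(\log2X)^2\qquad\text{with}\qquad X\ll d(d\ell^5+\log N).$$
If $\log N\le d\ell^5$, this gives $N\ll d^2\ell^7$. Otherwise $X\ll(\log N)^2$, which forces $N\ll1$. In all cases $N\ll d(d+q)\ell^7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $2^{\lceil N/2\rceil-4}\le d$ is equivalent to $N\le2\lfloor\log_2d\rfloor+8$, so the first two lines are Proposition \ref{infinite}. A polynomial in $\cB_N(d)$ has axis $\xi=r+(N-1)/2$, so the third line is Theorem \ref{bound}(a) with $q=2$. The last assertion is Lemma \ref{nonempty}.
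\end{proof}

\end{document}
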